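# Global regularity of the complex Green operator by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Khanh–Raich theorem on exact regularity of the complex Green operator on abstract pseudoconvex CR manifolds, including the $L^2$ theory on which it rests. One estimate for weakly null sequences shows that the Dirichlet form, conjugated by a suitable operator of order $s$, is Fredholm of index zero. Regularity in $H^s$ then follows by comparing the dimensions of three kernels.

## 1. Statement and background

Let $M$ be a smooth compact CR manifold of hypersurface type and dimension $2n+1$. Fix a Riemannian metric inducing a Hermitian metric on $T^{1,0}M$. Let $\theta$ be a global real 1-form annihilating $T^{1,0}M\oplus T^{0,1}M$, let $X$ be a real vector field with $\theta(X)=1$, and put $T=-iX$. In a local orthonormal frame $L_1,\dots,L_n$ of $T^{1,0}M$, write
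$$[L_j,\bar L_k]=c_{jk}T+\sum_l\big(c^l_{jk}L_l-\overline{c^l_{kj}}\,\bar L_l\big).\tag{1}$$
We assume that $M$ is *pseudoconvex-oriented*: the Levi form $c=(c_{jk})$ is positive semidefinite everywhere. For real $\phi$, the Hermitian form $\mathcal L_\phi=\frac12(\partial_b\bar\partial_b-\bar\partial_b\partial_b)\phi$ has entries given by
$$2\phi_{jk}=(L_j\bar L_k+\bar L_kL_j)\phi+\sum_l\big(c^l_{jk}L_l\phi+\overline{c^l_{kj}}\,\bar L_l\phi\big).\tag{2}$$

Let $\omega_j$ be the dual frame, and put $E_j=\bar\omega_j\wedge{}$ and $E_\phi=\bar\partial_b\phi\wedge{}$. Then $E_j^*E_k+E_kE_j^*=\delta_{jk}$, and $\bar\partial_b=\sum E_j\bar L_j$ up to order zero. A Hermitian form $h$ acts on forms in two ways:
$$h^+=\sum h_{jk}E_kE_j^*,\qquad h^-=\sum h_{jk}E_j^*E_k=\operatorname{tr}h-h^+.$$
The Green operator $G_q$ inverts $\Box_b=\bar\partial_b\bar\partial_b^*+\bar\partial_b^*\bar\partial_b$ on the orthogonal complement of its kernel in $L^2_{0,q}$, and vanishes on that kernel.

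**Theorem** ([KR, Theorem 1.1]). *Let $n\ge2$ and $1\le q_0\le q\le n-q_0$. Assume:*

**(H1)** *There are a real $\lambda\in C^\infty(M)$ and $a>0$ with $(\mathcal L_\lambda+c)^+\ge a$ on $(0,q_0)$-forms.*

**(H2)** *There is $m>0$ such that for every $\epsilon>0$ there are a real $\lambda_\epsilon\in C^\infty(M)$, a smooth real vector field $X_\epsilon$, and a constant $A_\epsilon>0$ with $|\lambda_\epsilon|\le m$, $|\theta(X_\epsilon)|\ge1/m$, and*
$$(\mathcal L_{\lambda_\epsilon}+A_\epsilon c)^+\ge\epsilon^{-1}|\alpha_\epsilon|^2\ \text{ on $(0,q_0)$-forms},\qquad \alpha_\epsilon=-\mathrm{Lie}_{X_\epsilon}\theta.$$

*Then the following operators are bounded on $H^s$ for every real $s\ge0$, and hence preserve $C^\infty$:*
$$G_q,\quad \bar\partial_bG_q,\quad \bar\partial_b^*G_q,\quad G_q\bar\partial_b,\quad G_q\bar\partial_b^*,\quad \bar\partial_b^*G_q^2\bar\partial_b,\quad \bar\partial_bG_q^2\bar\partial_b^*,$$
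$$I-\bar\partial_b^*G_q\bar\partial_b,\quad I-\bar\partial_bG_q\bar\partial_b^*,\quad I-\bar\partial_b^*\bar\partial_bG_q,\quad I-\bar\partial_b\bar\partial_b^*G_q.$$
*If $q_0=1$, the same holds for $G_0=\bar\partial_b^*G_1^2\bar\partial_b$, $G_n=\bar\partial_bG_{n-1}^2\bar\partial_b^*$, $\bar\partial_bG_0$ and $\bar\partial_b^*G_n$.*

In the notation of [KR], $\gamma=i\theta$, $T_\epsilon=-iX_\epsilon$, $\mathcal L_\phi\lrcorner u=\mathcal L_\phi^+u$ and $d\gamma\lrcorner u=c^+u$. Hypothesis (H1) is strict CR plurisubharmonicity, the notion defined and used there. Their upper bound on $\gamma(T_\epsilon)$ is not needed.

### Previous results

Exact regularity was proved by Boas and Straube [BS] for boundaries with a plurisubharmonic defining function. Straube and Zeytuncu [SZ] proved it for embedded manifolds on which $\mathrm{Lie}_X\theta$ is exact on the Levi null space. It also follows from the compactness theorems of Raich [Ra], Straube [St12] and Khanh–Pinton–Zampieri [KPZ]. The theorem above unifies these results, in the spirit of Straube's condition for the $\bar\partial$-Neumann problem [St08]. Its $L^2$ part builds on Kohn [Ko], Nicoara [Ni] and Harrington–Raich [HR].

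The proof in [KR] is the only one I know at this generality. I could not search the recent literature, so the comparison below is with that proof.

### What is new

The contribution is the proof, which uses no result from the papers just listed.

| In [KR] | Here |
|---|---|
| Sharp Gårding inequality for systems, with parameter-dependent cutoffs | Two fixed cutoffs and one completed square |
| Weighted $L^2$ and Sobolev theory imported from [Ni, HR] | A direct argument (Proposition 5) |
| A Hodge-star equivalence theorem for the negative cone | One computation for both signs |
| A priori estimates by induction on $s$, then elliptic regularization | A dimension count, for any real $s\ge0$ |

The count also proves that harmonic forms are smooth. This point needs care: the uniform bound on $(\Box_b+\delta(T^*T+I))^{-1}$ in Lemma 5.3 of the arXiv version of [KR] cannot hold if there is a nonzero smooth harmonic form, since that form has image $O(\delta)$.

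Several ingredients are borrowed. Lemma 3 is the Morrey–Kohn–Hörmander computation. Opposite weights on the two cones come from [Ko, Ni], exponentiating a bounded weight from Catlin [Ca], and almost commuting vector fields from Boas and Straube. Conjugation by an operator of order $s$ appears in Christ's work [Ch]. Lemma 1 reflects the defect-measure viewpoint of Gérard [Gé] and Tartar. Deducing regularity from equality of indices is a folklore device.

## 2. Preliminaries

Fix $q$ with $q_0\le q\le n-q_0$. Write $\|\cdot\|$ and $\|\cdot\|_s$ for the $L^2$ and $H^s$ norms, and put
$$D=\bar\partial_b+\bar\partial_b^*,\qquad V=\{u\in L^2_{0,q}:Du\in L^2\},\qquad \|u\|_V^2=\|u\|^2+\|Du\|^2.$$
For $u\in V$, the forms $\bar\partial_bu$ and $\bar\partial_b^*u$ are the two components of $Du$. The operator $\Box_b$ is the self-adjoint operator associated with the form $(Du,Dv)$ on $V$.

We use the Lax–Milgram lemma, the Fredholm alternative, and the following two standard tools.

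* **Friedrichs' lemma** [Fr]. On a compact manifold without boundary, smooth sections are dense, in the graph norm, in the maximal $L^2$ domain of a first-order differential operator. In particular they are dense in $V$.
* **The calculus of classical pseudodifferential operators** [Hö, §§18.1, 19.2]. We need the composition and adjoint formulas, the boundedness of operators in $\Psi^r$ from $H^s$ to $H^{s-r}$, the compactness on $L^2$ of operators of negative order, and the fact that elliptic operators have parametrices and are Fredholm.

Operators act on $\bigoplus_k\Lambda^{0,k}M$, and $\sigma$ denotes the principal symbol. Call an operator *scalar* if it preserves form degree and its principal symbol is a function times the identity. The commutator of a scalar element of $\Psi^r$ with any element of $\Psi^{r'}$ lies in $\Psi^{r+r'-1}$.

### The hypotheses in degree $q$

Diagonalizing $h$ shows that, on $(0,q)$-forms, the eigenvalues of $h^+$ are the sums of $q$ eigenvalues of $h$, and those of $h^-$ are the sums of $n-q$ of them. Thus $c^\pm\ge0$ in every degree. If all sums of $q_0$ eigenvalues are at least $\mu\ge0$, then by averaging so are all longer sums. Hence on $(0,q)$-forms,
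$$(\mathcal L_\lambda+c)^\pm\ge a,\qquad(\mathcal L_{\lambda_\epsilon}+A_\epsilon c)^\pm\ge\epsilon^{-1}|\alpha_\epsilon|^2.\tag{3}$$

### Null sequences

A *null sequence* is a sequence converging weakly to $0$ in $V$. Equivalently, it is bounded in $V$ and converges weakly to $0$ in $L^2$. We omit the index. The symbol $o(1)$ denotes numbers, or forms in the $L^2$ norm, that tend to zero along the sequence while all parameters are held fixed. If $u$ is null and $K$ has negative order, then $Ku=o(1)$ and $KDu=o(1)$.

On $T^*M\setminus0$, the symbol $\sigma(D)^*\sigma(D)=\sum_j|\xi(\bar L_j)|^2$ vanishes exactly on
$$\Sigma=\Sigma^+\cup\Sigma^-,\qquad\Sigma^\pm=\{\pm\tau\theta_x:\tau>0,\ x\in M\}.$$
Fix scalar operators $P_\pm\in\Psi^0$ whose real symbols $\chi_\pm$ equal $1$ on $\Sigma^\pm$ and are supported in $\{\pm\xi(X)>0\}$. They are bounded on $V$, because $[D,P_\pm]\in\Psi^0$. Write $u_\pm=P_\pm u$.

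**Lemma 1.** *Let $B\in\Psi^0$ and $b_\pm(x)=\sigma(B)(x,\pm\theta_x)$. Along every null sequence,*
$$Bu=b_+u_++b_-u_-+o(1).$$
*In particular, $u=u_++u_-+o(1)$.*

*Proof.* The symbol of $R=B-b_+P_+-b_-P_-$ vanishes on $\Sigma$. Let $K\in\Psi^{-1}$ have symbol $|\xi|^{-1}$, and let $\eta>0$. By compactness of the cosphere bundle, the operator
$$\eta+N(KD)^*KD-R^*R$$
has positive definite symbol for large $N$. Taking the square root of that symbol, we can write the operator as $Y^*Y$ modulo $\Psi^{-1}$. Therefore
$$\|Ru\|^2\le\eta\|u\|^2+N\|KDu\|^2+o(1)=\eta\|u\|^2+o(1).$$
Since $\eta$ is arbitrary, $Ru=o(1)$. ∎

### Conjugation

**Lemma 2.** *Let $p>0$ be smooth and homogeneous of degree $r$ on $T^*M\setminus0$. There is a scalar, formally self-adjoint $W\in\Psi^r$ with symbol $p$ and with an inverse in $\Psi^{-r}$. The operators*
$$W\bar\partial_bW^{-1}-\bar\partial_b,\qquad W\bar\partial_b^*W^{-1}-\bar\partial_b^*$$
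*have order zero. On $\Sigma$ their symbols are $\beta$ and $-\beta^*$, where $\beta=\sum_j\{\log p,\xi(\bar L_j)\}E_j$. In particular:*

(a) *If $p=e^{-\phi(x)}$ near a point of $\Sigma$, then $\beta=E_\phi$ there.*

(b) *If $p=|\xi(X_\epsilon)|^s$ near $\Sigma$, then $\beta=s\,\theta(X_\epsilon)^{-1}\sum_j\alpha_\epsilon(\bar L_j)E_j$ on $\Sigma$.*

*Proof.* Take any scalar, formally self-adjoint operator with symbol $p$, and add the orthogonal projection onto its finite-dimensional smooth kernel. The result $W$ is elliptic, formally self-adjoint and injective. It is therefore invertible, and its inverse differs from a parametrix by a smoothing operator.

In a local frame, let $p+p_{r-1}+\cdots$ be the full symbol of $W$, and let $d=i\sum\xi(\bar L_j)E_j=\sigma(\bar\partial_b)$. The order $r$ symbol of $[W,\bar\partial_b]$ is
$$-i\{p,d\}+[p_{r-1},d],\qquad\text{where }\{p,d\}=\partial_\xi p\cdot\partial_xd-\partial_xp\cdot\partial_\xi d.$$
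The second term vanishes on $\Sigma$, because $d$ does. Dividing by $p$ gives $\beta$. The same computation with $d^*$ gives $-\beta^*$.

Statements (a) and (b) follow from
$$\{\phi,\xi(\bar L_j)\}=-\bar L_j\phi,\qquad\{\xi(X_\epsilon),\xi(\bar L_j)\}=\xi([X_\epsilon,\bar L_j]),\qquad\theta([X_\epsilon,\bar L_j])=\alpha_\epsilon(\bar L_j).\qquad∎$$

A positive homogeneous symbol given near $\Sigma$ extends to $T^*M\setminus0$ by patching with $|\xi|^r$. We will therefore specify $p$ only near $\Sigma$.

## 3. The weighted estimate

For real $\phi\in C^\infty(M)$ put $D_\phi=D+E_\phi+E_\phi^*$. Let $T$ act on forms through a fixed connection, so that $\sigma(T)=\xi(X)$.

**Lemma 3.** *There is $C$, independent of $\phi$, such that all smooth $(0,q)$-forms $v$ satisfy*
$$2(\mathcal L_\phi^\pm v,v)\pm\operatorname{Re}(c^\pm Tv,v)\le2\|D_{\pm\phi}v\|^2+C\|v\|^2.$$

*Proof.* First let $v$ be supported in a frame patch, and let vector fields act on its coefficients. This changes $T$ only by a fixed term of order zero. Write $O(1)$ for smooth matrix functions independent of $\phi$. Put $Z_j=\bar L_j+(\bar L_j\phi)$. Then
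$$Z_j^*=-L_j+(L_j\phi)+O(1),\qquad D_\phi=\sum(E_jZ_j+E_j^*Z_j^*)+O(1).$$
Consequently
$$\mathcal E:=\Big\|\sum E_kZ_kv\Big\|^2+\Big\|\sum E_j^*Z_j^*v\Big\|^2\le2\|D_\phi v\|^2+C\|v\|^2.$$
Integrating by parts and using $E_j^*E_k+E_kE_j^*=\delta_{jk}$ gives two expressions for $\mathcal E$:
$$\begin{aligned}\mathcal E&=\sum\|Z_jv\|^2+\sum(E_kE_j^*[Z_k,Z_j^*]v,v)\\&=\sum\|Z_j^*v\|^2-\sum(E_j^*E_k[Z_k,Z_j^*]v,v).\end{aligned}\tag{4}$$
By (1) and (2),
$$\begin{aligned}[Z_k,Z_j^*]&=[L_j,\bar L_k]+(L_j\bar L_k+\bar L_kL_j)\phi+O(1)\\&=c_{jk}T+2\phi_{jk}-\sum_l\big(c^l_{jk}Z_l^*+\overline{c^l_{kj}}Z_l\big)+O(1).\end{aligned}$$
We may move $Z_l$ or $Z_l^*$ across the inner product. The contribution of the last sum to (4) is therefore bounded both by $C\|v\|(\|v\|+\sum\|Z_lv\|)$ and by $C\|v\|(\|v\|+\sum\|Z_l^*v\|)$. In either line of (4), the sum of squares absorbs it at the cost of $C\|v\|^2$.

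Taking real parts, the first line gives the upper sign. The second, with $\phi$ replaced by $-\phi$, gives the lower sign.

For general $v$, apply this to $\zeta_iv$, where $\sum\zeta_i^2=1$ is a fixed partition subordinate to frame patches, and sum. The $T$ term changes by at most $C\|v\|^2$. Since $\sum\zeta_i\,d\zeta_i=0$, we also have
$$\sum\|D_{\pm\phi}(\zeta_iv)\|^2=\|D_{\pm\phi}v\|^2+\sum\|[D,\zeta_i]v\|^2.\qquad∎$$

**Proposition 4.** *There is $C_0$ such that, for every real $\phi\in C^\infty(M)$, every $A>0$ and every null sequence $w$,*
$$\big((\mathcal L_\phi+Ac)^\pm w_\pm,w_\pm\big)\le2\|P_\pm D_{\pm\phi}w\|^2+C_0\|w\|^2+o(1).\tag{5}$$

*Proof.* By density in $V$, we may assume that the terms of the sequence are smooth. Fix a sign. Fix $S\in\Psi^{1/2}$ and $S'\in\Psi^{-1/2}$ with symbols $\chi_\pm|\xi(X)|^{1/2}$ and $\chi_\pm|\xi(X)|^{-1/2}$. Comparing principal symbols gives
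$$S^*c^\pm S\mp P_\pm^*c^\pm TP_\pm\in\Psi^0,\qquad S^*c^\pm S'-P_\pm^*c^\pm P_\pm\in\Psi^{-1}.$$
Since $c^\pm\ge0$ and $S'w=o(1)$,
$$\begin{aligned}0&\le\big(c^\pm(S-AS')w,(S-AS')w\big)\\&\le\pm\operatorname{Re}(c^\pm Tw_\pm,w_\pm)-2A(c^\pm w_\pm,w_\pm)+C\|w\|^2+o(1),\end{aligned}$$
with $C$ independent of $A$. By Lemma 3 with $v=w_\pm$, the left side of (5) is thus at most $\|D_{\pm\phi}w_\pm\|^2+C\|w\|^2+o(1)$. Finally,
$$D_{\pm\phi}w_\pm=P_\pm D_{\pm\phi}w+[D,P_\pm]w+o(1),$$
and $[D,P_\pm]$ is a fixed bounded operator. ∎

## 4. Two choices of weight

Let $\mathcal H=\{u\in V:Du=0\}$, and let $\pi$ be the $L^2$-orthogonal projection onto $\mathcal H$.

**Proposition 5.** *The space $\mathcal H$ is finite dimensional, and there is $\kappa>0$ such that*
$$\|Du\|\ge\kappa\|u-\pi u\|_V\qquad(u\in V).\tag{6}$$

*Proof.* Fix $t>4C_0/a$. Take $W\in\Psi^0$ from Lemma 2 with symbol $e^{\mp t\lambda}$ near $\Sigma^\pm$. Put
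$$\tilde d=W\bar\partial_bW^{-1},\qquad\tilde d^*=W^{-1}\bar\partial_b^*W,\qquad\tilde D=\tilde d+\tilde d^*.$$
By Lemma 2(a), $\tilde D-D$ has order zero and symbol $\pm t(E_\lambda+E_\lambda^*)$ on $\Sigma^\pm$.

*Step 1: if $w$ is null and $\tilde Dw=o(1)$, then $w=o(1)$.* The order zero operator $P_\pm(D_{\pm t\lambda}-\tilde D)$ has symbol zero on $\Sigma$. So $P_\pm D_{\pm t\lambda}w=o(1)$ by Lemma 1. Now (3) and (5), with $\phi=t\lambda$ and $A=t$, give
$$ta\|w_\pm\|^2\le C_0\|w\|^2+o(1).$$
Since $w=w_++w_-+o(1)$, we obtain $ta\|w\|^2\le4C_0\|w\|^2+o(1)$. The choice of $t$ forces $w=o(1)$.

*Step 2: if $u$ is null and $Du=o(1)$, then $u=o(1)$.* Let $\Pi$ be the orthogonal projection of $L^2_{0,q}$ onto $\ker\tilde d$. Then $\tilde d\,\Pi=0$. Also $\tilde d^*(I-\Pi)=0$, because $\tilde d^2=0$. The sequences
$$w'=(I-\Pi)Wu,\qquad w''=\Pi W^{-1}u$$
converge weakly to $0$ in $L^2$ and satisfy
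$$\tilde Dw'=W\bar\partial_bu=o(1),\qquad\tilde Dw''=W^{-1}\bar\partial_b^*u=o(1).$$
They are null because $\tilde D-D$ is bounded, so both are $o(1)$ by Step 1. Hence
$$\|u\|^2=(Wu,W^{-1}u)=(w',W^{-1}u)+(Wu,w'')=o(1).$$

*Step 3.* By Step 2, $\mathcal H$ contains no infinite orthonormal sequence. If (6) failed, there would be a sequence in $V\cap\mathcal H^\perp$ with $\|u\|_V=1$ and $Du=o(1)$. A subsequence would converge weakly to an element of $\mathcal H\cap\mathcal H^\perp=\{0\}$, contradicting Step 2. ∎

**Proposition 6.** *There is $C$, independent of $\epsilon$, such that every null sequence with $\|u\|_V\le1$ satisfies*
$$\big\||\alpha_\epsilon|u_\pm\big\|^2\le C\epsilon+o(1).$$

*Proof.* Put $\phi=\frac1{16}e^{\lambda_\epsilon-m}$, so that $\frac1{16}e^{-2m}\le\phi\le\frac1{16}$. Put $F_+=E_\phi^*$ and $F_-=-E_\phi$. The chain rule in (2) gives
$$\mathcal L_\phi^\pm=\phi\,\mathcal L_{\lambda_\epsilon}^\pm+\phi^{-1}F_\pm^*F_\pm.$$
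By (3) and $c^\pm\ge0$, it follows that on $(0,q)$-forms
$$(\mathcal L_\phi+A_\epsilon c)^\pm\ge\frac{e^{-2m}}{16\epsilon}|\alpha_\epsilon|^2+16F_\pm^*F_\pm.\tag{7}$$

The sequence $w=e^{-\phi}u$ is null and $\|w\|\le1$. Since $Dw=e^{-\phi}Du-E_\phi w+E_\phi^*w$, we have
$$D_{\pm\phi}w=e^{-\phi}Du+2F_\pm w.$$
The commutator $[P_\pm,F_\pm]$ has order $-1$, and $\|e^{-\phi}Du\|\le1$. So
$$2\|P_\pm D_{\pm\phi}w\|^2\le16\|F_\pm w_\pm\|^2+C+o(1),\tag{8}$$
with $C$ independent of $\epsilon$.

Insert (7) and (8) in (5). The $F_\pm$ terms cancel, leaving $\||\alpha_\epsilon|w_\pm\|^2\le C\epsilon+o(1)$. The claim follows because $u_\pm=e^\phi w_\pm+o(1)$. ∎

## 5. Regularity by a dimension count

Let $f\in L^2_{0,q}$ and $g\in L^2_{0,q-1}\oplus L^2_{0,q+1}$. By (6) and the Riesz representation theorem, there is a unique $u\in V\cap\mathcal H^\perp$ with
$$(Du,Dv)=(f-\pi f,v)+(g,Dv)\qquad\text{for all }v\in V.\tag{9}$$
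For $g=0$ the solution is $G_qf$. For $f=0$ and smooth $g$ of degree $q-1$ or $q+1$, it is $G_q\bar\partial_bg$ or $G_q\bar\partial_b^*g$, respectively.

**Proposition 7.** *For every real $s\ge0$ we have $\mathcal H\subset H^s$. If $f,g\in H^s$, the solution of (9) satisfies $u,Du\in H^s$ and*
$$\|u\|_s+\|Du\|_s\le C_s(\|f\|_s+\|g\|_s).\tag{10}$$

*Proof.* *Step 1: a form of index zero.* For $\epsilon$ to be chosen, take $W\in\Psi^s$ from Lemma 2 with symbol $|\xi(X_\epsilon)|^s$ near $\Sigma$. Put $J=W^{-1}$ and write
$$WDJ=D+B,\qquad JDW=D+B^*.$$
By Lemma 2(b), $B$ and $B^*$ have order zero, and on $\Sigma$ their symbols have norm at most $Cs|\alpha_\epsilon|$. Define a bounded sesquilinear form on $V$ by
$$Q(z,y)=\big((D+B)z,(D+B^*)y\big).$$

Let $z$ be a null sequence with $\|z\|_V=1$. Lemma 1 and Proposition 6 give
$$\|Bz\|+\|B^*z\|\le Cs\sqrt\epsilon+o(1),$$
with $C$ independent of $\epsilon$ and of the sequence. Since $\pi$ has finite rank, (6) gives $\liminf\|Dz\|\ge\kappa$. We can therefore fix $\epsilon$ so small that every such sequence satisfies
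$$\liminf\operatorname{Re}Q(z,z)\ge\kappa^2/2.\tag{11}$$

Let $\Pi_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $V$. For some $k$,
$$\operatorname{Re}Q(z,z)+k\|\Pi_kz\|_V^2\ge\tfrac14\kappa^2\|z\|_V^2\qquad(z\in V).$$
Otherwise, unit vectors $z_k$ violating these inequalities would satisfy $\Pi_kz_k\to0$. They would form a null sequence contradicting (11).

By Lax–Milgram, the operator representing $Q$ is thus an invertible operator plus one of finite rank. The Fredholm alternative says that
$$\mathcal N=\{z:Q(z,\cdot)=0\},\qquad\mathcal N'=\{y:Q(\cdot,y)=0\}$$
have the same finite dimension. It also says that every bounded antilinear functional $\ell$ vanishing on $\mathcal N'$ equals $Q(z,\cdot)$ for some $z$ with $\|z\|_V\le C_s\|\ell\|$.

*Step 2: the count.* Since $DJ=J(D+B)$,
$$\|Jz\|_s+\|DJz\|_s\le C_s\|z\|_V.\tag{12}$$
In particular, $J$ maps $V$ injectively into $V$. As $J$ is bounded and self-adjoint on $L^2$, and $(D+B^*)J=JD$, we have
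$$Q(z,Jv)=(DJz,Dv)\qquad(z,v\in V).\tag{13}$$
Taking $z\in\mathcal N$ and $v=Jz$ shows that $J\mathcal N\subset\mathcal H$. Taking $v\in\mathcal H$ shows that $J\mathcal H\subset\mathcal N'$. Hence
$$\dim\mathcal N\le\dim\mathcal H\le\dim\mathcal N'=\dim\mathcal N.$$
Both inclusions are therefore equalities:
$$\mathcal H=J\mathcal N\subset H^s,\qquad\mathcal N'=J\mathcal H.$$
In particular, $\pi$ is bounded from $L^2$ to $H^s$.

*Step 3: solving the equation.* Given $f,g\in H^s$, put
$$\ell(y)=\big(W(f-\pi f),y\big)+\big(Wg,(D+B^*)y\big).$$
This functional on $V$ has norm at most $C_s(\|f\|_s+\|g\|_s)$, and $\ell(Jv)$ is the right side of (9). So $\ell$ vanishes on $J\mathcal H=\mathcal N'$.

By Step 1, $\ell=Q(z,\cdot)$ with $\|z\|_V\le C_s\|\ell\|$. By (13), $u=Jz-\pi Jz$ is the solution of (9). Now (12) gives (10). ∎

### Proof of the theorem

By density, it suffices to prove the $H^s$ bounds on smooth forms. Preservation of $C^\infty$ then follows from Sobolev embedding.

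Taking $g=0$ in (10) bounds $G_q$, $\bar\partial_bG_q$ and $\bar\partial_b^*G_q$. Taking $f=0$ bounds $G_q\bar\partial_b$, $G_q\bar\partial_b^*$, $\bar\partial_b^*G_q\bar\partial_b$ and $\bar\partial_bG_q\bar\partial_b^*$. The two operators containing $G_q^2$ are the compositions $(\bar\partial_b^*G_q)(G_q\bar\partial_b)$ and $(\bar\partial_bG_q)(G_q\bar\partial_b^*)$.

Next let $f$ be smooth, so that $u=G_qf$ is smooth and $\Box_bu=f-\pi f$. With $W\in\Psi^s$ as above, $[W,\bar\partial_b]$ and $[W,\bar\partial_b^*]$ have order $s$. Thus
$$\big\|\bar\partial_bW\bar\partial_b^*u+\bar\partial_b^*W\bar\partial_bu\big\|\le\|W\Box_bu\|+C_s\|Du\|_s\le C_s\|f\|_s.$$
The two summands on the left are orthogonal, since $\bar\partial_b^2=0$, so each obeys this bound. Commuting $W$ back gives
$$\|\bar\partial_b\bar\partial_b^*G_qf\|_s+\|\bar\partial_b^*\bar\partial_bG_qf\|_s\le C_s\|f\|_s.$$
This completes the list in degree $q$.

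Finally, let $q_0=1$. If $f$ is a smooth $\bar\partial_b$-closed $(0,1)$-form and $u=G_1f$, then pairing $\Box_bu=f-\pi f$ with $\bar\partial_b^*\bar\partial_bu$ gives $\bar\partial_b^*\bar\partial_bu=0$, and so $\bar\partial_bu=0$. Therefore $G_0=\bar\partial_b^*G_1^2\bar\partial_b$ satisfies
$$\bar\partial_bG_0=\Box_bG_1^2\bar\partial_b=G_1\bar\partial_b.$$
This $G_0$ is indeed the Green operator on functions: for smooth $f$, the function $f-\Box_bG_0f=f-\bar\partial_b^*G_1\bar\partial_bf$ lies in $\ker\bar\partial_b$, while $G_0f$ and $\Box_bG_0f$ are orthogonal to that kernel.

Exchanging $\bar\partial_b$ and $\bar\partial_b^*$ gives the same conclusions for $G_n=\bar\partial_bG_{n-1}^2\bar\partial_b^*$, with $\bar\partial_b^*G_n=G_{n-1}\bar\partial_b^*$. All four operators have already been bounded, in the cases $q=1$ and $q=n-1$. ∎
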